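\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[round]{natbib}
\usepackage{algorithm, algpseudocode}
\usepackage{hyperref}

\algnewcommand\INPUT{\item[\textbf{INPUT:}]}
\algnewcommand\OUTPUT{\item[\textbf{OUTPUT:}]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\Kr}{\mathcal{K}}
\newcommand{\CL}{C_{\mathrm{Lip}}}
\newcommand{\CS}{C_{\mathrm{SNR}}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of optimal nonparametric multivariate\\ change point localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madrid Padilla, Yu, Wang and Rinaldo (2019) analyze wild binary segmentation with a kernel density CUSUM statistic, for independent random vectors whose Lipschitz densities change at unknown times. We give a short proof of their nearly minimax localization bound. It rests on one deterministic inequality: because the CUSUM weight is strongly concave, the sample means just before and just after a maximizer of the statistic must differ. The only concentration bound needed is Bernstein's inequality. The proof also reveals a missing logarithm. Under the condition $\kappa^{p+2}\Delta \gtrsim \log^{1+\xi}(T)$, we prove the theorem for the original algorithm when $\xi \geq 1$, and show that it is false for that algorithm when $0<\xi<1$. In the latter range we obtain the same conclusion once the margin left out at the ends of each interval is widened by the factor $\log^{1-\xi}(T)$. No smaller power of the logarithm suffices.
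\end{abstract}

\section{Introduction}

Let $X(1), \ldots, X(T)$, $T \geq 3$, be independent random vectors in $\mathbb{R}^p$ with densities $f_1, \ldots, f_T$. Suppose that there are $K \geq 1$ \emph{change points} $\eta_1, \ldots, \eta_K$, with $1 = \eta_0 < \eta_1 < \cdots < \eta_K < \eta_{K+1} = T+1$, such that
\begin{equation}\label{eq-breaks}
f_t \neq f_{t-1} \quad \Longleftrightarrow \quad t \in \{\eta_1, \ldots, \eta_K\}.
\end{equation}
The problem is to recover $K$ and the $\eta_k$ from the data. \citet{MYWR}, henceforth MYWR, combined kernel density estimation with the wild binary segmentation of \citet{Fry}, and called the result the MNP procedure. Their main result, Theorem~1, bounds its localization error at a rate that is minimax up to a logarithm. Their proof uses twelve lemmas (Lemmas 4--15; all numbers refer to the arXiv version of October 2019).

The main difficulty is that the interval selected by the algorithm may contain several change points. The usual response, going back to \citet{Ven}, is to determine the shape of the population CUSUM curve, bound its decay near a peak case by case, and then transfer this information to the data. \citet{Fry}, \citet{WYR}, \citet{CF} and MYWR all work with that curve. \citet{BCF} and \citet{KLBM} avoid such intervals by selecting the narrowest interval over a threshold, which is a different algorithm. The work closest to MYWR is \citet{MXWMY}, which treats dependent data, seeded intervals and changes measured in $L_2$, and so proves a different theorem.

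In this paper we keep the selection rule of MYWR and do not study the shape of the population curve. The model is the following.

\begin{assumption}[Model setting]\label{as-model}
The vectors $X(t)$ are independent and satisfy \eqref{eq-breaks}. For a constant $\CL > 0$,
\begin{equation}\label{eq-lip}
|f_t(x) - f_t(y)| \leq \CL \|x - y\|, \quad x, y \in \mathbb{R}^p, \quad t = 1, \ldots, T.
\end{equation}
We write
\[
\Delta = \min_{1 \leq k \leq K+1} (\eta_k - \eta_{k-1}), \qquad \kappa_k = \|f_{\eta_k} - f_{\eta_k - 1}\|_\infty, \qquad \kappa = \min_{1 \leq k \leq K} \kappa_k > 0.
\]
\end{assumption}

The dimension $p$ is fixed, while $K$, $\Delta$ and the $\kappa_k$ may vary with $T$. MYWR state \eqref{eq-lip} on the union of the supports, but their bias bound, in the proof of their Lemma~10, applies it on all of $\mathbb{R}^p$. We adopt that reading. Some such condition is needed, since otherwise two densities could differ only on isolated pieces of the support of arbitrarily small volume. Remark~\ref{rem-support} covers densities that jump at the boundary of a convex support.

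\subsection{Summary of the results}

\begin{itemize}
\item We prove the localization bound of MYWR in Theorem~\ref{thm-main}, with the same individual errors $\kappa_k^{-2}\kappa^{-p}\log(T)$ and the same probability bound. The random intervals may have length up to $C_R\Delta$ for any constant $C_R \geq 3/2$, so they may contain many change points. The localization step is a single application of an elementary inequality, Lemma~\ref{lem-curv}.

\item We use no empirical process theory. As a result, the entropy, tail and moment conditions that MYWR place on the kernel are not needed.

\item We correct the statement where it is wrong. MYWR leave out a margin of $h^{-p}$ time points at each end of an interval, where $h$ is the bandwidth, and assume $\kappa^{p+2}\Delta \gtrsim \log^{1+\xi}(T)$ for some $\xi > 0$. For $\xi \geq 1$, Theorem~\ref{thm-main} contains their theorem. For $0 < \xi < 1$ their theorem is false, by Lemma~\ref{lem-lower}, and Theorem~\ref{thm-main} gives its conclusion with the margin $h^{-p}\log^{1-\xi}(T)$.
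\end{itemize}

Section~\ref{sec-method} recalls the procedure, and Section~\ref{sec-theory} states and discusses the results. Theorem~\ref{thm-main} is proved in Appendices~\ref{app-events} and~\ref{app-proof}. Appendix~\ref{app-lower} contains the counterexample and is not used in that proof.

\section{Methodology}\label{sec-method}

\begin{definition}[CUSUM statistics]\label{def-cusum}
For a real sequence $y = (y_i)$ and integers $s < t < e$, let
\[
\bar{y}_{s,e} = \frac{1}{e-s}\sum_{i=s+1}^e y_i, \qquad \widetilde{y}^{s,e}_t = \sqrt{\frac{(t-s)(e-t)}{e-s}}\,\bigl(\bar{y}_{s,t} - \bar{y}_{t,e}\bigr).
\]
Given a kernel $\Kr$ and a bandwidth $h > 0$, put $\Kr_h = h^{-p}\Kr(\cdot/h)$ and $Y_i(x) = \Kr_h(x - X(i))$. The multivariate nonparametric CUSUM statistic is
\[
\widetilde{Y}^{s,e}_t = \max_{1 \leq j \leq T} \bigl|\widetilde{Y}^{s,e}_t(X(j))\bigr|,
\]
where $\widetilde{Y}^{s,e}_t(x)$ is the CUSUM of the sequence $(Y_i(x))_i$.
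\end{definition}

The lower indices in Definition~1 of MYWR are shifted by one; the averages above are those used in their proofs.

The random intervals $(\alpha_r, \beta_r)$, $r = 1, \ldots, R$, are independent of one another and of the data. Each is obtained by drawing two independent uniform points of $\{1, \ldots, T\}$, conditioning on their distance being at most $C_R\Delta$, and putting them in increasing order.

Algorithm~\ref{alg} is started at $(s,e) = (0,T)$, and ties are broken arbitrarily. We have made the margin an input $\rho$. The procedure of MYWR is the case $\rho = h^{-p}$.

\begin{algorithm}[htbp]
\caption{MNP$(s,e)$}\label{alg}
\begin{algorithmic}
\INPUT The sample, the intervals $\{(\alpha_r,\beta_r)\}_{r=1}^R$, a threshold $\tau$, a bandwidth $h$ and a margin $\rho$.
\State $(s_r, e_r) \leftarrow (\max\{s, \alpha_r\}, \min\{e, \beta_r\})$, for $r = 1, \ldots, R$
\State call an integer pair $(r,t)$ \emph{admissible} if $e_r - s_r > 2\rho + 1$ and $s_r + \rho \leq t \leq e_r - \rho$
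\State $a \leftarrow$ the maximum of $\widetilde{Y}^{s_r,e_r}_t$ over admissible pairs, or $-1$ if there are none
\If{$a > \tau$}
\State record the time $b$ of a maximizing pair $(r,b)$
\State run MNP$(s,b)$ and MNP$(b+1,e)$
\EndIf
\OUTPUT The recorded times $\hat\eta_1 < \cdots < \hat\eta_{\widehat{K}}$.
\end{algorithmic}
\end{algorithm}

\section{Theory}\label{sec-theory}

\subsection{Optimal change point localization}

\begin{assumption}[The kernel function]\label{as-kernel}
The function $\Kr: \mathbb{R}^p \to \mathbb{R}$ is bounded and integrable, with $\int \Kr = 1$.
\end{assumption}

By dominated convergence, every sufficiently small $c_h \in (0,1]$ satisfies
\begin{equation}\label{eq-ch}
\int_{\mathbb{R}^p} |\Kr(z)| \min\{1, \, c_h \CL \|z\|\}\, dz \leq 1/8.
\end{equation}

\begin{assumption}[Signal-to-noise ratio]\label{as-snr}
For some $\xi \geq 0$ and a constant $\CS > 0$,
\[
\kappa^{p+2}\Delta > \CS \log^{1+\xi}(T).
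\]
\end{assumption}

\begin{theorem}\label{thm-main}
Let Assumptions~\ref{as-model}--\ref{as-snr} hold. Fix any $C_R \geq 3/2$, any $c_{\tau,1} > 0$ and any $c_h \in (0,1]$ satisfying \eqref{eq-ch}, and set $c_{\tau,2} = 1/40$. Run Algorithm~\ref{alg} with $h = c_h\kappa$, with a threshold satisfying
\begin{equation}\label{eq-tau}
c_{\tau,1}\max\bigl\{h^{-p/2}\log^{1/2}(T), \, h\Delta^{1/2}\bigr\} \leq \tau \leq c_{\tau,2}\,\kappa\Delta^{1/2},
\end{equation}
and with a margin satisfying
\begin{equation}\label{eq-rho}
h^{-p}\log^{1-\xi}(T) \leq \rho \leq h^{-p}\log(T).
\end{equation}
If $\CS$ is large enough, then
\begin{align*}
& \PP\Bigl\{\widehat{K} = K \ \text{ and } \ |\hat\eta_k - \eta_k| \leq C_\epsilon \kappa_k^{-2}\kappa^{-p}\log(T) \ \text{ for all } k = 1, \ldots, K\Bigr\} \\
& \qquad \geq 1 - 3T^{-1} - \exp\left\{\log\left(\frac{T}{\Delta}\right) - \frac{R\Delta}{4C_RT}\right\}.
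\end{align*}
The constant $C_\epsilon$ and the required size of $\CS$ depend only on $p$, $\CL$, $\Kr$, $C_R$, $c_h$ and $c_{\tau,1}$.
\end{theorem}

The range \eqref{eq-tau} is not empty if $c_{\tau,1}c_h \leq c_{\tau,2}$ and $\CS \geq c_h^{-(p+2)}$, because the maximum on its left is then $h\Delta^{1/2}$. For $\xi \geq 1$, the range \eqref{eq-rho} contains the original margin $h^{-p}$. For every $\xi \geq 0$ it contains $h^{-p}\log(T)$, which is the margin used by \citet{MXWMY}.

\subsection{Curvature versus the population CUSUM}

Suppose that the CUSUM of an arbitrary sequence, on an interval of length $n$, has a maximum $a \geq 0$ at time $b$. Then the centered partial sums lie below a half-ellipse and touch it at $b$. The curvature of the ellipse forces the slope of the partial sums to drop at $b$:
\[
\bar{y}_{u,b} - \bar{y}_{b,v} \geq a(v-u)/n^{3/2}, \qquad u < b < v.
\]
We apply this to the observed sequence $(Y_i(X(j)))_i$, at the index $j$ selected by the algorithm. One window runs from $b$ to the nearest change point, at distance $d$ say. The other lies on the opposite side of $b$ and has length a small multiple of $\Delta$. The right side is then at least of order $\kappa_k$. No change separates the two windows, so the left side is pure noise, of order $\{h^{-p}\log(T)/d\}^{1/2}$. Comparing the two gives $d \lesssim \kappa_k^{-2}h^{-p}\log(T)$.

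The other change points in the interval play no part in this comparison. There is no need for a preliminary rate followed by a least squares refinement, or for a comparison of sample and population maximizers in $x$.

Qualitative forms of the inequality are known. \citet[Lemma~2.2]{Ven} shows that a noiseless CUSUM peaks at a change point. \citet{REFR} and \citet{PRFRR} use, for fast computation, the fact that CUSUM maximizers are vertices of the convex hull of the partial sums. We are not aware of an earlier use of the quantitative form to obtain a localization rate. The induction over recursive calls follows \citet{Fry} and MYWR. The idea of finding an observation in a small ball around a peak is from Lemma~8 of MYWR, although we need it for only $K$ balls.

\subsection{A lower bound on the margin}

The exponent $1-\xi$ in \eqref{eq-rho} cannot be reduced.

\begin{lemma}\label{lem-lower}
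Let $p = 1$ and let $\Kr$ be the standard Gaussian density. Fix $\xi > 0$ and $\zeta \geq 0$ with $\xi + \zeta < 1$, and fix any positive $\CS$, $C_R$, $c_h$ and $c_{\tau,2}$. For large even $T$ there are models satisfying Assumptions~\ref{as-model} and~\ref{as-snr}, with $K = 1$, $\Delta = T/2$ and $\CL = 1$, that have the following property. If Algorithm~\ref{alg} is run with $h = c_h\kappa$, $\rho = h^{-1}\log^{\zeta}(T)$, $R \to \infty$ and any $0 < \tau \leq c_{\tau,2}\kappa\Delta^{1/2}$, then
\[
\PP\bigl\{\widehat{K} = 1 \text{ and } |\hat\eta_1 - \eta_1| \leq T/4\bigr\} \to 0.
\]
\end{lemma}

In these models $\kappa^{-3}\log(T) = o(T)$, so Theorem~1 of MYWR asserts that this probability tends to one when $\zeta = 0$. That theorem therefore fails for $0 < \xi < 1$, whatever its constants. The error is in their Lemma~7, where the deviation term linear in $\log(T)$ lacks a factor for the range of the summands, which is of order $h^{-p/2}$. A window of $h^{-p}$ observations puts a bounded number of points, on average, in a ball of radius $h$. The fluctuations of such a count are of Poisson type and are not sub-Gaussian.

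\appendix

\section{Large probability events}\label{app-events}

We use three events. The first controls the noise, the second provides an observation at which each change is visible, and the third provides an interval that isolates each change.

Let $\theta_k = \eta_k - 1$, so that $\theta_0 = 0$, $\theta_{K+1} = T$ and $f_i$ is the same for all $\theta_k < i \leq \theta_{k+1}$. Write
\[
g_k = f_{\eta_k} - f_{\eta_k - 1}, \qquad \mu_i = \Kr_h * f_i, \qquad Z_i = Y_i - \mu_i, \qquad \lambda = h^{-p}\log(T).
\]
Thus $Z_i(x)$ is centered for each fixed $x$. Let $V_p$ be the volume of the unit ball. By \eqref{eq-lip}, if $f_t(x) = y$, then $f_t \geq y/2$ on a ball of radius $y/(2\CL)$. Since $f_t$ integrates to one, all the densities, and hence all the $\kappa_k$, are at most
\[
M = 2\bigl(\CL^p/V_p\bigr)^{1/(p+1)}.
\]

\begin{lemma}\label{lem-A}
Let $\psi(n) = \sqrt{\lambda/n} + \lambda/n$ and $C_0 = \max\{\sqrt{8M}\|\Kr\|_2, \, 8\|\Kr\|_\infty\}$. Under Assumptions~\ref{as-model} and~\ref{as-kernel}, for any $h > 0$, the event
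\[
\mathcal{A} = \bigl\{|\bar{Z}_{u,v}(X(j))| \leq C_0\psi(v-u) \ \text{ for all } 0 \leq u < v \leq T \text{ and } 1 \leq j \leq T\bigr\}
\]
has probability at least $1 - 2/T$.
\end{lemma}

\begin{proof}
We use Bernstein's inequality \citep[Chapter~2]{BLM}: a sum of independent centered variables, each bounded by $B$ in absolute value and with total variance at most $V$, exceeds $\sqrt{2Vz} + 2Bz/3$ in absolute value with probability at most $2e^{-z}$.

Fix $(u,v,j)$ and condition on $X(j) = x$. The variables $Z_i(x)$, $i \neq j$, are independent and centered. They are bounded by $B = 2h^{-p}\|\Kr\|_\infty$, and each has variance at most $\int \Kr_h(x-y)^2 f_i(y)\,dy \leq Mh^{-p}\|\Kr\|_2^2$. The term $i = j$, if present, is also bounded by $B$. Taking $z = 4\log(T)$, we obtain
\[
\Bigl|\sum_{i=u+1}^v Z_i(X(j))\Bigr| \leq \|\Kr\|_2\sqrt{8M(v-u)\lambda} + \tfrac{16}{3}\|\Kr\|_\infty\lambda + B \leq C_0(v-u)\psi(v-u),
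\]
except with probability $2T^{-4}$. There are at most $T^3$ triples.
\end{proof}

\begin{lemma}\label{lem-B}
Under the assumptions of Theorem~\ref{thm-main}, the event
\[
\mathcal{B} = \Bigl\{\max_{1 \leq j \leq T} |(\Kr_h * g_k)(X(j))| \geq \kappa_k/2 \ \text{ for all } k = 1, \ldots, K\Bigr\}
\]
has probability at least $1 - 1/T$.
\end{lemma}

\begin{proof}
The function $g_k$ is $2\CL$-Lipschitz and bounded by $\kappa_k$, and $h \leq c_h\kappa_k$. Hence
\[
|g_k(x - hz) - g_k(x)| \leq 2\kappa_k\min\{1, \, c_h\CL\|z\|\},
\]
and \eqref{eq-ch} gives $\|\Kr_h * g_k - g_k\|_\infty \leq \kappa_k/4$.

Let $B_k$ be the ball of radius $\kappa/(16\CL)$ around a point where $|g_k| \geq 7\kappa_k/8$. On $B_k$, the function $g_k$ has constant sign and $|g_k| \geq 3\kappa_k/4$. It is therefore enough that each $B_k$ contain an observation. One of the densities $f_{\eta_k}$ and $f_{\eta_k-1}$ is at least $3\kappa/4$ throughout $B_k$, and at least $\Delta$ observations have that density. So $B_k$ is empty with probability at most
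\[
\exp\left\{-\Delta\,\frac{3\kappa}{4}\,V_p\Bigl(\frac{\kappa}{16\CL}\Bigr)^p\right\} \leq T^{-2},
\]
because $\kappa^{p+1}\Delta \geq \CS\log(T)/M$ and $\CS$ is large. A union bound over $K \leq T$ balls finishes the proof.
\end{proof}

\begin{remark}\label{rem-support}
Suppose instead that the densities are bounded by a constant $M$, vanish outside a fixed compact convex set $\mathcal{X}$ with non-empty interior, and satisfy \eqref{eq-lip} only on $\mathcal{X}$. Then $B_k \cap \mathcal{X}$ contains a ball of radius $2c\kappa$, for a constant $0 < c \leq 1/\CL$. For $x$ in the concentric ball of radius $c\kappa$, we have $|g_k(x-hz) - g_k(x)| \leq 2\kappa_k\min\{1, c_h\|z\|/c\}$. The proof above applies to this smaller ball, with $1/c$ replacing $\CL$ in \eqref{eq-ch}. The Lipschitz condition is not used again, so Theorem~\ref{thm-main} also holds in this setting, with constants that depend on $M$ and $\mathcal{X}$ as well.
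\end{remark}

\begin{lemma}\label{lem-M}
Let $\mathcal{M}$ be the event that for every $k = 1, \ldots, K$ there is an $r$ such that both $\theta_k - \alpha_r$ and $\beta_r - \theta_k$ lie in $[\Delta/8, 3\Delta/4]$. If $C_R \geq 3/2$ and $\Delta \geq 40$, then
\[
\PP(\mathcal{M}) \geq 1 - (T/\Delta)\exp\{-R\Delta/(4C_RT)\}.
\]
\end{lemma}

\begin{proof}
At most $T(2C_R\Delta + 1) \leq 2.5\,C_R\Delta T$ ordered pairs of points are within distance $C_R\Delta$. For a given $k$, at least $2(5\Delta/8 - 1)^2 \geq 0.72\,\Delta^2$ of them yield a suitable interval. Each draw thus succeeds with probability at least $\Delta/(4C_RT)$. The claim follows from independence and $K \leq T/\Delta$.
\end{proof}

\section{Change point detection lemmas and the proof of Theorem~\ref{thm-main}}\label{app-proof}

Both lemmas in this section are deterministic. The first locates a maximizer of the CUSUM statistic, and the second bounds the contribution of a single change.

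\begin{lemma}\label{lem-curv}
Let $y$ be any real sequence and let $s < u < b < v < e$ be integers. If $a = |\widetilde{y}^{s,e}_b| \geq \max\{|\widetilde{y}^{s,e}_u|, |\widetilde{y}^{s,e}_v|\}$, then
\[
|\bar{y}_{u,b} - \bar{y}_{b,v}| \geq \frac{a(v-u)}{(e-s)^{3/2}}.
\]
\end{lemma}

\begin{proof}
Changing the sign of $y$ if necessary, assume $\widetilde{y}^{s,e}_b = a$. Let $n = e - s$ and $w(t) = \sqrt{(t-s)(e-t)/n}$. The centered partial sums
\[
S(t) = \sum_{i=s+1}^t (y_i - \bar{y}_{s,e}) = w(t)\,\widetilde{y}^{s,e}_t
\]
satisfy $S(b) = aw(b)$, $S(u) \leq aw(u)$ and $S(v) \leq aw(v)$. Therefore
\[
\bar{y}_{u,b} - \bar{y}_{b,v} = \frac{S(b) - S(u)}{b-u} - \frac{S(v) - S(b)}{v-b} \geq a\left\{\frac{w(b) - w(u)}{b-u} - \frac{w(v) - w(b)}{v-b}\right\}.
\]
By the mean value theorem for divided differences, the expression in braces equals $-(v-u)w''(z)/2$ for some $z \in (u,v)$. Differentiating $w^2$ twice gives $ww'' = -1/n - (w')^2 \leq -1/n$. Since $w \leq \sqrt{n}/2$, it follows that $w'' \leq -2n^{-3/2}$.
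\end{proof}

\begin{lemma}\label{lem-step}
Let $y_i = \mathbf{1}\{i > \theta\}$. For integers $t, \theta \in (s,e)$,
\[
\bigl(\widetilde{y}^{s,e}_t\bigr)^2 \leq \min\{t-s, \, e-t, \, \theta-s, \, e-\theta\}.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $t \leq \theta$. The left side is then
\[
\frac{(t-s)(e-\theta)}{e-s}\cdot\frac{e-\theta}{e-t} \leq \min\{t-s, \, e-\theta\},
\]
and this is the stated minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Define, in this order, the constants
\begin{gather*}
C_1 = (C_R+1)\|\Kr\|_1, \qquad \delta = (20C_1)^{-2}, \qquad c_1 = \frac{\delta}{40\,C_0C_R^{3/2}}, \\
C_2 = \max\{M^2, 4/c_1^2\} + M^{p+2}, \qquad C_3 = 4C_0 + 2\|\Kr\|_1\sqrt{C_2}.
\end{gather*}
Note that $\|\Kr\|_1 \geq 1$, so $\delta \leq 1/2500$. Put
\[
\epsilon_k = C_2\lambda/\kappa_k^2 \quad (1 \leq k \leq K), \qquad \epsilon_0 = \epsilon_{K+1} = 0, \qquad \epsilon = C_2\lambda/\kappa^2, \qquad \gamma = \lambda/\sqrt{\rho}.
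\]
Then $\epsilon_k$ is the error bound in the theorem, with $C_\epsilon = C_2c_h^{-p}$. Since $\kappa \leq M$ and $\lambda \geq M^{-p}$, we have $\epsilon \geq \max\{1, \lambda\} \geq \rho$. By \eqref{eq-rho} and Assumption~\ref{as-snr},
\[
\lambda \leq \gamma^2 \leq h^{-p}\log^{1+\xi}(T) \leq \kappa^2\Delta/(c_h^p\CS).
\]
For large $\CS$, this and \eqref{eq-tau} give
\begin{equation}\label{eq-scales}
C_3\gamma \leq \tau \leq \kappa\sqrt{\Delta}/40 \qquad \text{and} \qquad \max\{1, \rho\} \leq \epsilon \leq \delta\Delta/2 \leq D := \lfloor\delta\Delta\rfloor.
\end{equation}
In particular $\Delta \geq 40$. By Lemmas~\ref{lem-A}, \ref{lem-B} and~\ref{lem-M}, the event $\mathcal{A} \cap \mathcal{B} \cap \mathcal{M}$ has the required probability. We work on this event from now on.

For $0 \leq k_1 < k_2 \leq K+1$, say that a call MNP$(s,e)$ has \emph{type} $(k_1,k_2)$ if
\[
|s - \theta_{k_1}| \leq \epsilon_{k_1} \quad \text{and} \quad |e - \theta_{k_2}| \leq \epsilon_{k_2}.
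\]
We claim that such a call stops if $k_2 = k_1 + 1$, and that otherwise it records a time $b$ with
\begin{equation}\label{eq-claim}
|b - \theta_k| + 1 \leq \epsilon_k \quad \text{for some } k_1 < k < k_2.
\end{equation}
In the second case $|b - \eta_k| \leq \epsilon_k$, and the two new calls have types $(k_1,k)$ and $(k,k_2)$. The first call has type $(0,K+1)$. By induction on $k_2 - k_1$, the algorithm therefore records exactly one time for each change point. These times are in the correct order because $\epsilon < \Delta/2$, and the theorem follows.

To prove the claim, fix a call of type $(k_1,k_2)$. Let $\kappa_* = \max_{k_1 < k < k_2}\kappa_k$, with $\kappa_* = 0$ if $k_2 = k_1 + 1$.

\medskip
\noindent\textbf{Step 1: an upper bound on the statistic.}
Let $(r,t)$ be admissible, and put $m = \min\{t - s_r, e_r - t\} \geq \rho$. The CUSUM weight is at most $\sqrt{m}$ and $\psi$ is decreasing. So on $\mathcal{A}$, for every $j$,
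\begin{equation}\label{eq-noise}
\bigl|\widetilde{Z}^{s_r,e_r}_t(X(j))\bigr| \leq 2C_0\sqrt{m}\,\psi(m) = 2C_0\bigl(\sqrt{\lambda} + \lambda/\sqrt{m}\bigr) \leq 4C_0\gamma.
\end{equation}

For $s_r < i \leq e_r$, the sequence $\mu_i(x)$ is a constant plus the sum of the steps $(\Kr_h * g_k)(x)\mathbf{1}\{i > \theta_k\}$ over $\theta_k \in (s_r,e_r)$. There are at most $C_R + 1$ steps, all with $k_1 \leq k \leq k_2$, and the $k$th has height at most $\|\Kr\|_1\kappa_k$. We apply Lemma~\ref{lem-step} to each of them. A step with $k \in \{k_1,k_2\}$ is within $\epsilon_k$ of an end of $(s_r,e_r)$, so its CUSUM is at most $\|\Kr\|_1\kappa_k\sqrt{\epsilon_k} \leq \|\Kr\|_1\sqrt{C_2}\,\gamma$ in absolute value. Any other step contributes at most $\|\Kr\|_1\kappa_*\sqrt{m}$. Together with \eqref{eq-noise}, this gives
\begin{equation}\label{eq-upper}
\widetilde{Y}^{s_r,e_r}_t \leq C_3\gamma + C_1\kappa_*\sqrt{m}.
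\end{equation}
If $k_2 = k_1 + 1$, then $a \leq C_3\gamma \leq \tau$ and the call stops, as claimed. From now on let $k_2 > k_1 + 1$, so that $\kappa_* \geq \kappa$.

\medskip
\noindent\textbf{Step 2: a lower bound on the maximum.}
Choose $k_1 < k < k_2$ with $\kappa_k = \kappa_*$, and let $(\alpha_r,\beta_r)$ be the interval that $\mathcal{M}$ provides for $k$. It contains no other $\theta_l$, and it lies in $[s,e]$ because $\epsilon \leq \Delta/4$. The pair $(r,\theta_k)$ is admissible because $\rho + 1 \leq \delta\Delta \leq \Delta/8$. Its CUSUM weight is at least $\sqrt{\Delta}/4$. Hence $\mathcal{B}$, \eqref{eq-noise} and \eqref{eq-scales} give
\begin{equation}\label{eq-lower}
a \geq \kappa_*\sqrt{\Delta}/8 - 4C_0\gamma \geq \kappa_*\sqrt{\Delta}/10 > \tau.
\end{equation}
The call therefore records a time $b$.

\medskip
\noindent\textbf{Step 3: localization.}
Now let $r$ and $j$ be such that $(r,b)$ is the maximizing pair and $a = |\widetilde{Y}^{s_r,e_r}_b(X(j))|$. Let $m = \min\{b - s_r, e_r - b\}$. Comparing \eqref{eq-upper} with \eqref{eq-lower} gives $C_1\sqrt{m} \geq (1/10 - 1/40)\sqrt{\Delta}$, and hence
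\begin{equation}\label{eq-inside}
m \geq 2\delta\Delta \geq 2D.
\end{equation}
Since $D \geq \rho$, the pair $(r,t)$ is admissible for every integer $t \in [b-D, b+D]$.

Let $\theta_k$ be the nearest of $\theta_1, \ldots, \theta_K$ to $b$, and put $d = \min\{|b - \theta_k|, D\}$. Suppose that $d \geq 1$, and set
\[
(u,v) = \begin{cases} (b-d, \, b+D), & \theta_k < b, \\ (b-D, \, b+d), & \theta_k > b. \end{cases}
\]
No $\theta_l$ lies strictly between $u$ and $v$. If $d = D$, this holds because $\theta_k$ is the nearest. If $d < D$, it holds because $\theta_k \in \{u,v\}$ and $v - u < \Delta$. Thus $\mu_i$ is the same for all $u < i \leq v$. By the event $\mathcal{A}$, Lemma~\ref{lem-curv} applied to $y_i = Y_i(X(j))$, and \eqref{eq-lower},
\[
2C_0\psi(d) \geq \bigl|\bar{Z}_{u,b}(X(j)) - \bar{Z}_{b,v}(X(j))\bigr| = |\bar{y}_{u,b} - \bar{y}_{b,v}| \geq \frac{aD}{(C_R\Delta)^{3/2}} \geq 2C_0c_1\kappa_*.
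\]
If $d > \lambda$, then $\psi(d) \leq 2\sqrt{\lambda/d}$, and so $d \leq 4\lambda/(c_1\kappa_*)^2$. If $d \leq \lambda$, which includes the case $d = 0$, then $d \leq M^2\lambda/\kappa_*^2$. Since also $1 \leq M^{p+2}\lambda/\kappa_*^2$, in all cases
\begin{equation}\label{eq-final}
d + 1 \leq C_2\lambda/\kappa_*^2 \leq \epsilon \leq D.
\end{equation}
Thus $d < D$, which means that $d = |b - \theta_k|$. By \eqref{eq-inside},
\[
\theta_{k_1} \leq s + D \leq b - D < \theta_k < b + D \leq e - D \leq \theta_{k_2}.
\]
Hence $k_1 < k < k_2$ and $\kappa_k \leq \kappa_*$, so \eqref{eq-final} implies \eqref{eq-claim}.
\end{proof}

\section{Proof of Lemma~\ref{lem-lower}}\label{app-lower}

\begin{proof}
Let $f(x) = \max\{1 - |x|, 0\}$, and define $\kappa$ by $\kappa^3T = 4\CS\log^{1+\xi}(T)$. Take $f_t = f$ for $t \leq T/2$ and $f_t = f(\cdot - \kappa)$ for $t > T/2$. For large $T$ the change has size $\kappa$, and Assumptions~\ref{as-model} and~\ref{as-snr} hold. Moreover,
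\[
h = T^{-1/3 + o(1)}, \qquad \lambda = o(T), \qquad \tau = O\bigl(h^{-1/2}\log^{(1+\xi)/2}(T)\bigr).
\]
Each random interval satisfies $\beta_r \leq T/4$ and $\beta_r - \alpha_r \geq 3\lambda$ with probability bounded away from zero. So, with probability tending to one, some interval $(\alpha,\beta)$ does. Condition on the intervals, and put $n = \lceil\rho\rceil$ and $t = \alpha + n$. For large $T$ we have $n \leq \lambda$ and $1 \leq nh \leq 2\log^\zeta(T)$.

\medskip
\noindent\textbf{Step 1: a crowded cell.}
Fix $\nu$ with $(1 + \xi + \zeta)/2 < \nu < 1$, and let $q = \lceil\log^\nu(T)\rceil$. Take $J = \lfloor 1/h\rfloor$ disjoint cells of length $h$ in $[-1/2,1/2]$, and let $N_l$ be the number of $X(\alpha+1), \ldots, X(t)$ in the $l$th cell. Each cell has probability at least $h/2$, so
\[
\PP(N_l \geq q) \geq \binom{n}{q}(h/2)^q(1 - h/2)^n \geq (2q)^{-q}e^{-nh} = T^{-o(1)}.
\]
Multinomial counts satisfy $\PP(N_l < q \text{ for all } l) \leq \prod_l \PP(N_l < q)$ \citep{Mal}. The product is at most $\exp\{-JT^{-o(1)}\}$, which tends to zero. With probability tending to one, some cell therefore contains at least $q$ of these observations. Let $x$ be one of them.

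\medskip
\noindent\textbf{Step 2: a false detection.}
We have $\bar{Y}_{\alpha,t}(x) \geq q\Kr(1)/(nh)$, which tends to infinity because $\nu > \zeta$. On the event $\mathcal{A}$ of Lemma~\ref{lem-A}, we have $\bar{Y}_{t,\beta}(x) \leq 1 + 2C_0$, because $\beta - t \geq \lambda$. The CUSUM weight is at least $\sqrt{n/2}$. Hence, for large $T$ and a constant $c > 0$,
\[
\widetilde{Y}^{\alpha,\beta}_t \geq \sqrt{n/2}\;\frac{q\Kr(1)}{2nh} \geq c\,h^{-1/2}\log^{\nu - \zeta/2}(T) > \tau.
\]
If the first call records a time $b \geq T/4$, then the call MNP$(0,b)$ examines the whole of $(\alpha,\beta)$, where $t$ is admissible, and so records a second time. Thus, with probability tending to one, either $\widehat{K} \neq 1$ or $\hat\eta_1 < T/4$. Since $\eta_1 = T/2 + 1$, the lemma follows.
\end{proof}

\end{document}
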